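\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=.85in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\BC}{\boldsymbol{C}}
\newcommand{\BD}{\boldsymbol{D}}
\newcommand{\BE}{\boldsymbol{E}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\BM}{\boldsymbol{M}}
\newcommand{\BN}{\boldsymbol{N}}
\newcommand{\BO}{\boldsymbol{O}}
\newcommand{\BQ}{\boldsymbol{Q}}
\newcommand{\BR}{\boldsymbol{R}}
\newcommand{\BS}{\boldsymbol{S}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\BW}{\boldsymbol{W}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\BY}{\boldsymbol{Y}}
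\newcommand{\BZ}{\boldsymbol{Z}}
\newcommand{\HZ}{\widehat{\BZ}}
\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\BLam}{\boldsymbol{\Lambda}}
\newcommand{\BGam}{\boldsymbol{\Gamma}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\Kbad}{K_{\mathrm{bad}}}
\DeclareMathOperator{\Od}{O}
\DeclareMathOperator{\SNR}{SNR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sk}{skew}

\begin{document}
\title{\bf A Short Proof of the Gaussian Expansion of the MLE and Spectral Estimator for Orthogonal Group Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In orthogonal group synchronization, $n$ orthogonal matrices are estimated from noisy observations of their pairwise ratios. Zhong and Ling showed that under Gaussian noise, the error in each block of the maximum likelihood estimator (MLE) is a skew-symmetric Gaussian matrix up to a second-order remainder. Their proof combines a Riemannian Newton step with an earlier leave-one-out analysis of the generalized power method. We give a short, self-contained proof with the same noise range, remainder and probability. We compare the MLE with the maximizer of the problem in which the noise has been deleted on all blocks where the MLE may be badly conditioned. The resulting inequality shows that there are no such blocks, and then gives the expansion. The proof uses no iterative algorithm, spectral initialization, dual certificate or Riemannian calculus, and it also covers the spectral estimator.
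\end{abstract}

\section{Introduction}

Let $\BZ_1,\ldots,\BZ_n$ be unknown elements of the group $\Od(d)$ of $d\times d$ orthogonal matrices, where $n,d\geq2$. Stack them into $\BZ\in\Od(d)^{\otimes n}\subset\RR^{nd\times d}$. Orthogonal group synchronization asks for an estimate of $\BZ$ from
\begin{equation}\label{eq:model}
\BC=\BZ\BZ^\top+\sigma\BW .
\end{equation}
Here $\BW$ is symmetric, its $d\times d$ diagonal blocks vanish, and the blocks $\BW_{ij}$ with $i<j$ have independent $\mathcal N(0,1)$ entries.

\medskip
\noindent{\bf The two estimators}~~The MLE $\HZ$, which is also the least squares estimator, solves
\begin{equation}\label{eq:ls}\tag{LS}
\max\ \lag\BC\BS,\BS\rag\qquad\text{s.t.}\qquad\BS\in\Od(d)^{\otimes n}.
\end{equation}
The spectral estimator $\HZ^{\eig}$ is obtained from a solution $\widehat{\BS}^{\eig}$ of
\begin{equation}\label{eq:spr}\tag{SPR}
\max\ \lag\BC\BS,\BS\rag\qquad\text{s.t.}\qquad\BS^\top\BS=n\I_d
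\end{equation}
by rounding each block to a nearest orthogonal matrix.

\medskip
\noindent{\bf The existing proof}~~Zhong and Ling~\cite{ZL24} found the approximate distribution of every block of both estimators. For the MLE, they approximate each block by a Riemannian Newton step. To control that step, they invert the polar retraction and expand it to fourth order. To handle the dependence between $\HZ$ and $\BW$, they import a blockwise error bound and leave-one-out estimates from Ling~\cite{L22}, who extended the work of Zhong and Boumal~\cite{ZB18} on phases. Those estimates have a long proof of their own. One analyzes the spectral initialization block by block~\cite{L22b}, follows the generalized power method and $n$ auxiliary sequences by induction, proves convergence, and identifies the limit with the MLE through a semidefinite dual certificate.

\medskip
\noindent{\bf Later work}~~Luo~\cite{Luo26} extends the Newton approach to generalized Procrustes problems, and Peng et al.~\cite{PHCH26} apply leave-one-out along the iterates of a Riemannian gradient method. The work closest to ours in method is that of A.~Y.~Zhang~\cite{Z25} on phase synchronization. He compares two fixed points directly, with an additive error that counts the badly conditioned coordinates of the MLE. He then bounds this count by passing to a Lipschitz surrogate of the power map and applying leave-one-out to its fixed points.

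An algorithm or a surrogate enters the synchronization proofs because of a circularity. Leave-one-out requires the MLE to be stable when one block row of noise is deleted. The usual stability estimate requires every block of $\BC\HZ$ to be well conditioned, and this is what leave-one-out was meant to prove. We therefore ask:
\[
\text{\em Can the expansion be proved by comparing global maximizers directly?}
\]
It can, if the noise is deleted on \emph{all the bad blocks at once}. Outside the deleted set, the original problem is well conditioned by definition. Inside it, the modified problem is well conditioned because no noise is left there. Stability needs only one of the two problems to be well conditioned at each block, so the circularity disappears. The bad set is random, but a union bound over all subsets costs only a constant factor.

We have not found this choice of the deleted set in earlier work. The other ingredients are known in some form, and we prove the versions that we need. Deleting noise to gain independence is the idea of leave-one-out~\cite{ZB18,AFWZ20}. The global bound in Lemma~\ref{lem:global} follows Bandeira, Boumal and Singer~\cite{BBS17}. The treatment of the signal term in Lemma~\ref{lem:stable} is a version of the contraction estimates in~\cite{ZB18,L22}. That one well-conditioned matrix out of two suffices is familiar from Li's perturbation bound for the polar factor~\cite{Li95}. Lemma~\ref{lem:polar} quantifies the classical formula for the derivative of the polar factor.

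\subsection{Notation}
The $i$-th $d\times d$ block of $\BX\in\RR^{nd\times d}$ is $\BX_i$, and $[n]=\{1,\ldots,n\}$. We use $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\lag\BX,\BY\rag=\Tr(\BX^\top\BY)$. We put $\sk(\BB)=(\BB-\BB^\top)/2$. The relation $\BB\succeq0$ means that $\BB$ is \emph{symmetric} and positive semidefinite. The symbol $\lesssim$ hides an absolute constant, and $O(t)$ stands for a matrix of Frobenius norm $\lesssim t$.

\subsection{Organization}
Section~\ref{s:main} states the theorems and reduces each to one proposition. Appendix~\ref{s:mle} proves the proposition for the MLE, and Appendix~\ref{s:spec} adapts it to the spectral estimator.

\section{Main theorems}\label{s:main}

With $\SNR:=\sigma^{-1}\sqrt{n/d}$ as in~\cite{ZL24}, set
\[
\delta:=\SNR^{-1},\qquad \eps:=\SNR^{-1}(\sqrt d+\sqrt{\log n}),\qquad\text{so that}\qquad\delta\le\delta\sqrt d\le\eps .
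\]
We write $\PP(\BU)$ for an orthogonal matrix nearest to $\BU\in\RR^{d\times d}$ in Frobenius norm. It is unique if $\BU$ is invertible. By the singular value decomposition, for $\BO\in\Od(d)$,
\begin{equation}\label{eq:procrustes}
\BO\text{ is nearest to }\BU\iff\BO\text{ maximizes }\lag\BU,\cdot\rag\text{ on }\Od(d)\iff\BO^\top\BU\succeq0 .
\end{equation}
Finally, let
\[
\BG_i:=\frac1{\sqrt{n-1}}\sum_{j\ne i}\BW_{ij}\BZ_j\BZ_i^\top .
\]
By orthogonal invariance, each $\BG_i$ has i.i.d.\ $\mathcal N(0,1)$ entries.

\subsection{Distributional guarantees}
\subsubsection{Distribution of the MLE}

The following is~\cite[Theorem 2.1]{ZL24}.

\begin{theorem}[\bf Distribution of the MLE]\label{thm:main}
There is an absolute constant $C_0$ such that the following holds if $\SNR\ge C_0(\sqrt d+\sqrt{\log n})$. With probability at least $1-n^{-2}$, every solution $\HZ$ of~\eqref{eq:ls} satisfies, for all $i\in[n]$,
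\begin{equation}\label{eq:main}
\HZ_i=\Big(\I_d+\frac{\sigma\sqrt{n-1}}{2n}(\BG_i-\BG_i^\top)\Big)\BZ_i\BQ+\BE_i,\qquad
\|\BE_i\|_F\lesssim\SNR^{-2}(\sqrt d+\sqrt{\log n})^2,
\end{equation}
where $\BQ=\PP(\BZ^\top\HZ)$.
\end{theorem}

The hypothesis says that $\eps$ is at most a small absolute constant, which we assume from now on. The conclusion says that $\BE_i=O(\eps^2)$. Apart from linear algebra, the proof uses only Gaussian concentration and the standard bound on $\|\BW\|$.

\subsubsection{Distribution of the spectral estimator}

\begin{theorem}[\bf Distribution of the spectral estimator]\label{thm:spec}
Theorem~\ref{thm:main} remains true with $\HZ$ replaced by $\HZ^{\eig}$ and $\BQ$ replaced by $\BQ^{\eig}=\PP(\BZ^\top\HZ^{\eig})$.
\end{theorem}

This implies the expansion in~\cite[Theorem 2.2]{ZL24}, where the hypothesis and the remainder each carry an extra factor $\sqrt\kappa\ge1$. Here $\kappa$ is the largest condition number among the matrices $(\widehat{\BS}_i^{\eig})^\top\widehat{\BS}_i^{\eig}$. Our proof does not involve $\kappa$, and we comment on its size in Section~\ref{ss:kappa}.

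\subsection{Proof of Theorem~\ref{thm:main}: distribution of the MLE}

We may assume that all $\BZ_i=\I_d$. Indeed, let $\BD$ be block diagonal with blocks $\BZ_1,\ldots,\BZ_n$, and make the substitutions $\BC\mapsto\BD^\top\BC\BD$ and $\BS\mapsto\BD^\top\BS$. They preserve the law of the noise, both optimization problems, and the matrices $\BQ$ and $\BQ^{\eig}$. They send $\BG_i$ to $\BZ_i^\top\BG_i\BZ_i$ and $\BE_i$ to $\BZ_i^\top\BE_i$. Now put
\[
\BN:=\frac\sigma n\BW,\qquad\BA:=\frac1n\BC=\frac1n\BZ\BZ^\top+\BN,\qquad\BM_X:=\frac1n\BZ^\top\BX .
\]
In this notation,
\begin{equation}\label{eq:field}
(\BA\BX)_i=\BM_X+(\BN\BX)_i,\qquad(\BN\BZ)_i=\frac{\sigma\sqrt{n-1}}n\,\BG_i .
\end{equation}
Call $\BX$ \emph{aligned} if $\BM_X\succeq0$. By~\eqref{eq:procrustes}, any $\BX$ becomes aligned after right multiplication by $\PP(\BZ^\top\BX)^\top$. This changes neither its feasibility nor its objective value.

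The main step is the following proposition, proved in Appendix~\ref{s:mle}.

\begin{proposition}[\bf Blockwise control of the noise]\label{prop:key}
With probability at least $1-n^{-2}$, every aligned solution $\BX$ of~\eqref{eq:ls} satisfies, for all $i\in[n]$,
\begin{equation}\label{eq:key}
\|\BM_X-\I_d\|_F\lesssim\eps^2,\qquad\|(\BN\BZ)_i\|_F\lesssim\eps,\qquad\|(\BN\BX)_i-(\BN\BZ)_i\|_F\lesssim\delta\eps .
\end{equation}
\end{proposition}

Two short lemmas turn it into the theorem.

\begin{lemma}\label{lem:fixed}
Let $\BA'$ be symmetric with diagonal blocks $\I_d/n$. If $\BX$ maximizes $\lag\BA'\BX,\BX\rag$ on $\Od(d)^{\otimes n}$, then $\BX_j^\top(\BA'\BX)_j\succeq0$ for every $j$.
\end{lemma}
\begin{proof}
Let $\BU=\sum_{k\ne j}\BA'_{jk}\BX_k$. As a function of the $j$-th block alone, the objective is $2\lag\BU,\BX_j\rag$ plus a constant. Hence $\BX_j^\top\BU\succeq0$ by~\eqref{eq:procrustes}, and $\BX_j^\top(\BA'\BX)_j=\BX_j^\top\BU+\I_d/n\succeq0$.
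\end{proof}

\begin{lemma}\label{lem:polar}
If $\BO\in\Od(d)$ and $\BO^\top(\I_d+\BB)\succeq0$, then
\[
\|\BO-\I_d\|_F\le2\|\BB\|_F,\qquad\|\BO-\I_d-\sk(\BB)\|_F\le4\|\BB\|_F^2 .
\]
\end{lemma}
\begin{proof}
Put $\BD=\BO-\I_d$. By~\eqref{eq:procrustes}, $\BO$ is at least as close to $\I_d+\BB$ as $\I_d$ is, so $\|\BD\|_F\le2\|\BB\|_F$. The symmetry of $\BO^\top(\I_d+\BB)$ and the orthogonality of $\BO$ read
\[
\BD-\BD^\top=\BB-\BB^\top+\BD^\top\BB-\BB^\top\BD,\qquad\BD+\BD^\top=-\BD^\top\BD .
\]
Adding them gives $2(\BD-\sk(\BB))=\BD^\top\BB-\BB^\top\BD-\BD^\top\BD$, which has Frobenius norm at most $8\|\BB\|_F^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The matrix $\BX=\HZ\BQ^\top$ is an aligned solution of~\eqref{eq:ls}. By~\eqref{eq:field} and Proposition~\ref{prop:key},
\[
(\BA\BX)_i=\I_d+\BB_i,\qquad\BB_i=(\BN\BZ)_i+O(\eps^2),\qquad\|\BB_i\|_F\lesssim\eps .
\]
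Lemmas~\ref{lem:fixed} and~\ref{lem:polar} give
\[
\BX_i=\I_d+\sk\big((\BN\BZ)_i\big)+O(\eps^2)=\I_d+\frac{\sigma\sqrt{n-1}}{2n}(\BG_i-\BG_i^\top)+O(\eps^2).
\]
Multiplying on the right by $\BQ$ yields~\eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}: distribution of the spectral estimator}

We keep the normalization $\BZ_i=\I_d$. The counterpart of Proposition~\ref{prop:key} is proved in Appendix~\ref{s:spec}.

\begin{proposition}[\bf Blockwise control of the noise, spectral case]\label{prop:spec}
With probability at least $1-n^{-2}$, every aligned solution $\BX$ of~\eqref{eq:spr} satisfies~\eqref{eq:key} for all $i$, and $\BA\BX=\BX\BLam$ for a symmetric $\BLam$ with $\|\BLam-\I_d\|\le\|\BN\|\lesssim\delta$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:spec}]
Write $\widehat{\BS}^{\eig}=\BX\BR$ with $\BX$ aligned and $\BR\in\Od(d)$. The matrix $\BGam=\BLam^{-1}-\I_d$ is symmetric, and $\|\BGam\|_F\lesssim\delta\sqrt d\le\eps$. Therefore
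\[
\BX_i=(\BA\BX)_i\BLam^{-1}=\I_d+(\BN\BZ)_i+\BGam+O(\eps^2).
\]
In particular $\BX_i$ is invertible, so $\HZ_i^{\eig}=\PP(\BX_i)\BR$. Since $\sk(\BGam)=0$, Lemma~\ref{lem:polar} gives
\begin{equation}\label{eq:specR}
\HZ^{\eig}_i\BR^\top=\I_d+\sk\big((\BN\BZ)_i\big)+O(\eps^2).
\end{equation}
The sum $\sum_i(\BN\BZ)_i=\BZ^\top\BN\BZ$ is symmetric. Averaging~\eqref{eq:specR} over $i$ thus gives $n^{-1}\BZ^\top\HZ^{\eig}\BR^\top=\I_d+O(\eps^2)$. The first bound of Lemma~\ref{lem:polar} then gives $\BQ^{\eig}\BR^\top=\I_d+O(\eps^2)$. Hence $\BR$ may be replaced by $\BQ^{\eig}$ in~\eqref{eq:specR}, which proves the theorem.
\end{proof}

\appendix
\section{Blockwise control for the MLE}\label{s:mle}

For $K\subseteq[n]$, let $\BPi_K$ be the coordinate projection of $\RR^{nd}$ onto the blocks in $K$. Deleting the noise in these block rows and columns gives
\[
\BN^{(K)}:=(\I_{nd}-\BPi_K)\BN(\I_{nd}-\BPi_K),\qquad\BA^{(K)}:=\frac1n\BZ\BZ^\top+\BN^{(K)} .
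\]
Note that $\|\BN^{(K)}\|\le\|\BN\|$ and $\BA^{(\emptyset)}=\BA$. A \emph{maximizer for} $\BA^{(K)}$ is a global maximizer of $\lag\BA^{(K)}\BS,\BS\rag$ on $\Od(d)^{\otimes n}$. For each nonempty $K$, fix an aligned maximizer $\BY^{(K)}$ that is a measurable function of $\BN^{(K)}$, for example the lexicographically smallest one. We never need uniqueness.

\subsection{Supporting lemmas}

The first two lemmas are deterministic.

\begin{lemma}[\bf Global error]\label{lem:global}
For every $K\subseteq[n]$, every aligned maximizer $\BY$ for $\BA^{(K)}$ satisfies
\[
\|\BY-\BZ\|_F\le4\|\BN\|\sqrt{nd},\qquad\|\BM_Y-\I_d\|_F\le8d\|\BN\|^2 .
\]
\end{lemma}
\begin{proof}
Since $\BY^\top\BY=\BZ^\top\BZ=n\I_d$, we have $0\preceq\BM_Y\preceq\I_d$. Using this, and then the inequality $\lag\BA^{(K)}\BZ,\BZ\rag\le\lag\BA^{(K)}\BY,\BY\rag$, we get
\begin{align*}
\tfrac12\|\BY-\BZ\|_F^2=n\Tr(\I_d-\BM_Y)&\le n\Tr(\I_d-\BM_Y^2)\\
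&\le\lag\BN^{(K)}(\BY+\BZ),\BY-\BZ\rag\le2\|\BN\|\sqrt{nd}\,\|\BY-\BZ\|_F .
\end{align*}
This is the first bound. The second follows from $\|\I_d-\BM_Y\|_F\le\Tr(\I_d-\BM_Y)=\|\BY-\BZ\|_F^2/(2n)$.
\end{proof}

\begin{lemma}[\bf Stability]\label{lem:stable}
Suppose $\sqrt d\,\|\BN\|\le1/16$. Let $\BX$ be an aligned maximizer for $\BA$, and let
\[
\Kbad:=\{j\in[n]:\|(\BN\BX)_j\|_F>1/4\}.
\]
If $K\supseteq\Kbad$ and $\BY$ is an aligned maximizer for $\BA^{(K)}$, then
\[
\|\BX-\BY\|_F\le8\|(\BN-\BN^{(K)})\BY\|_F .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fixed}, $(\BA\BX)_j=\BX_j\BLam_j$ and $(\BA^{(K)}\BY)_j=\BY_j\BLam_j'$ with $\BLam_j,\BLam_j'\succeq0$. By Lemma~\ref{lem:global}, $\BM_X,\BM_Y\succeq\frac34\I_d$. There are two cases.
\begin{itemize}
\item If $j\notin K$, all singular values of $(\BA\BX)_j=\BM_X+(\BN\BX)_j$ are at least $\frac12$, so $\BLam_j\succeq\frac12\I_d$.
\item If $j\in K$, then $(\BA^{(K)}\BY)_j=\BM_Y$, so $\BLam_j'\succeq\frac12\I_d$.
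\end{itemize}
Thus $\BLam_j+\BLam_j'\succeq\frac12\I_d$ for every $j$. Put $\BH=\BX-\BY$. As $\BX_j$ and $\BY_j$ are orthogonal and $\BLam_j$ is symmetric,
\[
\lag\BX_j\BLam_j,\BH_j\rag=\lag\BLam_j,\I_d-\BX_j^\top\BY_j\rag=\tfrac12\lag\BLam_j,\BH_j^\top\BH_j\rag .
\]
Likewise $-\lag\BY_j\BLam_j',\BH_j\rag=\frac12\lag\BLam_j',\BH_j^\top\BH_j\rag$. Adding these identities and summing over $j$ gives
\begin{equation}\label{eq:mono}
\tfrac14\|\BH\|_F^2\le\lag\BA\BX-\BA^{(K)}\BY,\BH\rag
=\tfrac1n\|\BZ^\top\BH\|_F^2+\lag\BN\BH,\BH\rag+\lag(\BN-\BN^{(K)})\BY,\BH\rag .
\end{equation}
By alignment, $\BZ^\top\BH$ is symmetric. Also $\BX^\top\BH+\BH^\top\BY=\BX^\top\BX-\BY^\top\BY=0$. Hence
\[
2\BZ^\top\BH=(\BZ-\BX)^\top\BH+\BH^\top(\BZ-\BY),
\]
and Lemma~\ref{lem:global} gives $\|\BZ^\top\BH\|_F\le4\|\BN\|\sqrt{nd}\,\|\BH\|_F\le\frac14\sqrt n\,\|\BH\|_F$. So each of the first two terms on the right of~\eqref{eq:mono} is at most $\frac1{16}\|\BH\|_F^2$. Applying the Cauchy--Schwarz inequality to the third finishes the proof.
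\end{proof}

The last lemma contains all the probability. It uses two textbook facts.
\begin{enumerate}
\item[(F1)] If $g$ is a standard Gaussian vector and $f$ is $L$-Lipschitz, then for $t>0$ we have $f(g)\le\mathbb Ef(g)+Lt$ with probability at least $1-e^{-t^2/2}$~\cite[Theorem 5.6]{BLM13}.
\item[(F2)] Suppose the entries on and above the diagonal of a symmetric $m\times m$ matrix are independent centered Gaussians of variance at most $1$. Then for $t>0$ its operator norm is $\lesssim\sqrt m+t$ with probability at least $1-4e^{-t^2}$~\cite[Corollary 4.4.8]{V18}.
\end{enumerate}

\begin{lemma}[\bf Gaussian bounds for all subsets]\label{lem:gauss}
With probability at least $1-n^{-2}$, we have $\|\BN\|\lesssim\delta$ and, for all nonempty $K\subseteq[n]$ simultaneously,
\[
\|\BPi_K\BN\BZ\|_F\lesssim\eps\sqrt{|K|},\qquad\|\BPi_K\BN(\BY^{(K)}-\BZ)\|_F\lesssim\delta\eps\sqrt{|K|}.
\]
\end{lemma}
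\begin{proof}
Note that $\BN=\delta\BW/\sqrt{nd}$. By (F2) with $t=2\sqrt{nd}$, the bound $\|\BN\|\lesssim\delta$ fails with probability at most $4e^{-4nd}\le n^{-2}/2$.

Fix $K$ and let $\BV$ be $\BZ$ or $\BY^{(K)}-\BZ$. Then $\BV$ is independent of $\BPi_K\BW$, and we condition on $\BV$. Within each row of $\BW$ the entries are independent with variance at most $1$, so $\mathbb E\|\BPi_K\BW\BV\|_F^2\le d|K|\,\|\BV\|_F^2$. Each underlying Gaussian variable occurs at most twice in $\BPi_K\BW$, so $\|\BPi_K\BW\BV\|_F$ is a $\sqrt2\|\BV\|_F$-Lipschitz function of these variables. By (F1) with $t^2=12|K|\log n$,
\[
\|\BPi_K\BN\BV\|_F\le\delta\big(\sqrt d+\sqrt{24\log n}\big)\sqrt{|K|}\,\frac{\|\BV\|_F}{\sqrt{nd}}\le5\eps\sqrt{|K|}\,\frac{\|\BV\|_F}{\sqrt{nd}}
\]
except with probability $n^{-6|K|}$. There are at most $n^k$ sets of size $k$, so these exceptions have total probability at most $2\sum_{k\ge1}n^{-5k}\le4n^{-5}\le n^{-2}/2$. Finally, $\|\BZ\|_F=\sqrt{nd}$, and $\|\BY^{(K)}-\BZ\|_F\lesssim\delta\sqrt{nd}$ by Lemma~\ref{lem:global}.
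\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ss:key}

\begin{proof}[\bf Proof of Proposition~\ref{prop:key}]
Work on the event of Lemma~\ref{lem:gauss}. There $\sqrt d\,\|\BN\|\lesssim\eps$, so $\sqrt d\,\|\BN\|\le1/16$ when $C_0$ is large. The first bound in~\eqref{eq:key} follows from Lemma~\ref{lem:global}, and the second from Lemma~\ref{lem:gauss} with $K=\{i\}$.

For the third, let $K$ be any nonempty set containing $\Kbad$, and put $\BY=\BY^{(K)}$. The set $K$ may depend on $\BW$, because Lemma~\ref{lem:gauss} covers all sets at once. We have $\BN-\BN^{(K)}=\BPi_K\BN+(\I_{nd}-\BPi_K)\BN\BPi_K$ and $\|\BPi_K\BY\|_F=\sqrt{d|K|}$. Lemmas~\ref{lem:stable} and~\ref{lem:gauss} therefore give
\[
\|\BX-\BY\|_F\le8\|\BPi_K\BN\BY\|_F+8\|\BN\|\,\|\BPi_K\BY\|_F\lesssim\eps\sqrt{|K|},
\]
and hence
\begin{equation}\label{eq:K}
\|\BPi_K\BN(\BX-\BZ)\|_F\le\|\BN\|\,\|\BX-\BY\|_F+\|\BPi_K\BN(\BY-\BZ)\|_F\lesssim\delta\eps\sqrt{|K|}.
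\end{equation}
If $\Kbad$ were nonempty, the choice $K=\Kbad$ would give
\[
\tfrac14\sqrt{|K|}<\|\BPi_K\BN\BX\|_F\le\|\BPi_K\BN\BZ\|_F+\|\BPi_K\BN(\BX-\BZ)\|_F\lesssim\eps\sqrt{|K|},
\]
which is impossible when $C_0$ is large. So $\Kbad$ is empty. We may then take $K=\{i\}$ in~\eqref{eq:K}, and this is the third bound in~\eqref{eq:key}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Blockwise control for the spectral estimator}\label{s:spec}

\subsection{Proof of Proposition~\ref{prop:spec}}

\begin{proof}[\bf Proof of Proposition~\ref{prop:spec}]
Repeat Appendix~\ref{s:mle}, with all maximizers now taken over $\{\BS:\BS^\top\BS=n\I_d\}$. The proofs of Lemmas~\ref{lem:global} and~\ref{lem:gauss} are unchanged.

Let $\BX$ and $\BY$ be aligned maximizers for $\BA$ and $\BA^{(K)}$. Their columns span invariant subspaces belonging to the $d$ largest eigenvalues. Since $\BZ\BZ^\top/n$ is an orthogonal projection of rank $d$, Weyl's inequality gives
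\[
\BA\BX=\BX\BLam,\qquad\BA^{(K)}\BY=\BY\BLam',\qquad\|\BLam-\I_d\|,\ \|\BLam'-\I_d\|\le\|\BN\|,
\]
with $\BLam$ and $\BLam'$ symmetric. On the event of Lemma~\ref{lem:gauss}, $\|\BN\|\le1/16$.

The orthogonality of the individual blocks was used in two places. The first was the inequality in~\eqref{eq:mono}. With $\BH=\BX-\BY$, it now follows from
\[
\lag\BA\BX-\BA^{(K)}\BY,\BH\rag=\lag\BLam,n\I_d-\BX^\top\BY\rag+\lag\BLam',n\I_d-\BY^\top\BX\rag=\tfrac12\lag\BLam+\BLam',\BH^\top\BH\rag .
\]
The second was the value of $\|\BPi_K\BY\|_F$ in Section~\ref{ss:key}. For $j\in K$ we now have $\BY_j\BLam'=\BM_Y$, so $\|\BPi_K\BY\|_F\le2\sqrt{d|K|}$. This changes only the absolute constants.
\end{proof}

\subsection{A remark on the condition number}\label{ss:kappa}

Neither theorem uses this remark. In Proposition~\ref{prop:spec}, the identity $\BZ\BM_X=\BX\BLam-\BN\BX$ shows that the singular values of $\BM_X$ are at least $1-2\|\BN\|$. Thus $\|\BM_X-\I_d\|\lesssim\delta$, and $\BX_i=(\BM_X+(\BN\BX)_i)\BLam^{-1}$ gives
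\[
\|\BX_i-\I_d-(\BN\BZ)_i\|\lesssim\delta .
\]
Applying (F2) to the symmetric dilation of $\BG_i$ gives $\max_i\|\BG_i\|\lesssim\sqrt d+\sqrt{\log n}$ with probability at least $1-n^{-2}$. Hence, with probability at least $1-2n^{-2}$,
\[
\kappa-1\lesssim\SNR^{-1}\big(1+\sqrt{(\log n)/d}\,\big).
\]
This is the estimate derived in~\cite[Appendix C]{ZL24}. The statement of~\cite[Theorem 2.2]{ZL24} displays it without the logarithmic term, and we do not claim that form.

\end{document}
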